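\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\sym}{\mathrm{sym}}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The Monge-Amp\`ere system by the contraction principle]
{Full flexibility of the Monge-Amp\`ere system by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS classification: 35J96, 53C42, 42B25}

\begin{abstract}
We give a short proof of the theorem of Cao, Hirsch, Inauen and Lewicka on the
full flexibility of the Monge-Amp\`ere system in dimension $d$ and codimension
$d_*-d+1$, where $d_*=d(d+1)/2$. Instead of iterating convex integration stages,
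we linearize once, at a fixed map of Weierstrass type. Modulo symmetric
gradients, the linearization has an approximate right inverse that loses no
derivatives, and Banach's fixed point theorem produces an exact solution. For
right hand sides of class $\mathcal{C}^{r,\beta}$ with $r+\beta<2$, the argument
also reaches the endpoint regularity $\mathcal{C}^{1,(r+\beta)/2}$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The subject of this paper is the {\em full flexibility} of the Monge-Amp\`ere
system in any dimension $d$, starting from the codimension:
$$\bar d\doteq d_*-d+1=\frac{d(d-1)}{2}+1, \qquad\mbox{where }\; d_*=\frac{d(d+1)}{2}.$$
We give a new and self-contained proof of the following statement.

\begin{theorem}\label{th_final}
Let $\omega\subset\R^d$ be open and bounded, and let $k\geq\bar d$. Suppose that
$v\in\mathcal{C}^1(\bar\omega,\R^{k})$, $w\in\mathcal{C}^1(\bar\omega,\R^{d})$ and
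$A\in\mathcal{C}^{r,\beta}(\bar\omega,\R^{d\times d}_\sym)$ satisfy the strict matrix inequality:
$$\frac{1}{2}(\nabla v)^T\nabla v + \sym\nabla w < A \quad\mbox{ in }\;\bar\omega.$$
Let $\epsilon>0$, and let $\alpha$ be any exponent with:
\begin{equation}\label{range}
0<\alpha<1, \qquad \alpha\leq\frac{r+\beta}{2}.
\end{equation}
Then there are $\tilde v\in\mathcal{C}^{1,\alpha}(\bar\omega,\R^{k})$ and
$\tilde w\in\mathcal{C}^{1,\alpha}(\bar\omega,\R^{d})$ for which:
$$|\tilde v-v|\leq\epsilon,\qquad |\tilde w-w|\leq\epsilon,\qquad
\frac{1}{2}(\nabla \tilde v)^T\nabla \tilde v + \sym\nabla\tilde w = A
\quad\mbox{ in }\;\bar\omega.$$
\end{theorem}

\noindent For $\alpha<\min\{(r+\beta)/2,1\}$, this is the main theorem of Cao,
Hirsch, Inauen and Lewicka \cite[Theorem 1.1]{CHIL}. The case of equality in
(\ref{range}) appears to be new. For $d\geq 2$ no larger exponent is possible,
whatever the codimension; see Proposition \ref{prop_sharp}.

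\medskip

\noindent The equation solved in Theorem \ref{th_final} is the von K\'arm\'an system:
\begin{equation}\label{VK}
\frac{1}{2}(\nabla v)^T\nabla v + \sym\nabla w = A.
\end{equation}
Eliminating $w$ by the Saint-Venant compatibility operator turns it into the
Monge-Amp\`ere system of \cite{lew_conv}, with a right hand side $F$ determined by $A$:
\begin{equation}\label{MA}
\mathfrak{Det}\,\nabla^2v\doteq\big[\langle\partial_{is}v,\partial_{jt}v\rangle
-\langle\partial_{it}v,\partial_{js}v\rangle\big]_{i,j,s,t=1\ldots d}=F.
\end{equation}
Thus (\ref{VK}) is the weak form of (\ref{MA}). The density of
$\mathcal{C}^{1,\alpha}$ weak solutions of (\ref{MA}) among continuous maps is
deduced from Theorem \ref{th_final} in \cite[Corollary 1.2]{CHIL}.

\subsection{Comparison with the literature}
Convex integration goes back to the work of Nash \cite{Nash1} and Kuiper
\cite{Kuiper} on $\mathcal{C}^1$ isometric immersions. H\"older versions were
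obtained by K\"all\'en \cite{Kallen} in large codimension, and by Conti, De Lellis
and Sz\'ekelyhidi \cite{CDS} in codimension one; see \cite{CHI2, In2026, LL} for
recent progress. For (\ref{VK}) with $d=2$ and $k=1$, the exponents $1/7$, $1/5$
and $1/3$ were reached in \cite{LP}, \cite{CS} and \cite{CHI}. Flexibility for all
$\alpha<1$ was proved by Lewicka \cite{lew_conv} when $k\geq 2d_*$, by Inauen and
Lewicka \cite{IL2} when $d=k=2$, and in \cite{CHIL} when $k\geq\bar d$.

\medskip

\noindent The proof in \cite{CHIL} is the only one known to us for $k=\bar d$.
It iterates a {\em stage} by the Nash-Kuiper scheme. Each stage consists of many
rounds of corrugations, and each round contains K\"all\'en's iteration and a
high order integration by parts. This construction is revisited in \cite{IL3},
where stages for (\ref{VK}) are converted into stages for isometric immersions.
The proof below has no stages, no K\"all\'en iteration and no Nash-Kuiper scheme.
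From the literature it uses only textbook results: basic Littlewood-Paley theory,
Korn's inequality and interior Schauder regularity. We do not treat isometric immersions.

\medskip

\noindent Several of the underlying ideas are borrowed. We take from \cite{CHIL}
the division of labour behind the number $\bar d$. One component of $v$ takes care
of the first row of the defect, and each remaining component oscillates in a single
direction; for the latter see also \cite{IL2}. The removal of a row of an
oscillatory error by a symmetric gradient comes from \cite{CHI2}, and Lemma
\ref{lem_row} contains an exact version of it. Lemma \ref{lem_bil} is Bony's
paraproduct decomposition \cite{Bony}, in the role played by the commutator
estimate in \cite{CDS}. Perturbing a map at which the linearized problem is
solvable is Nash's strategy for smooth embeddings \cite{Nash2}, which G\"unther
\cite{Guenther} reduced to a contraction. Lacunary sums were used to test the
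Hessian determinant by Baer and Jerison \cite{BJ}. Our contribution is the
observation that a rough lacunary map can serve as the base point of a contraction,
together with the two linear lemmas that make this possible.

\subsection{Overview of the strategy of proofs}
We work modulo symmetric gradients. For continuous
$E,F:\R^d\to\R^{d\times d}_\sym$ we write:
$$E\simeq F$$
if $E-F$ is a locally uniform limit of fields $\sym\nabla w_j$, with
$w_j\in\mathcal{C}^1(\R^d,\R^d)$. This relation is preserved by linear
combinations, by dilations and by locally uniform limits. Constant fields are
equivalent to $0$. Let $\Z^s$ denote the H\"older-Zygmund space on $\R^d$, with the
norm $|\cdot|_s$ recalled in Section \ref{sec_prep}. The core of the paper is:

\begin{theorem}\label{th_fix}
For each $\alpha\in(0,1)$ there are $\kappa, C_0>0$, depending only on $d$ and
$\alpha$, with the following property. If the fields
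$D,H^1,\ldots,H^{\bar d}:\R^d\to\R^{d\times d}_\sym$ obey:
$$|D|_{2\alpha}+\sum_{n=1}^{\bar d}\|H^n\|_{1,\alpha}\leq\kappa,$$
then there is $u\in\mathcal{C}^{1,\alpha}(\R^d,\R^{\bar d})$ such that:
$$\|u\|_{1,\alpha}\leq C_0,\qquad
\frac{1}{2}(\nabla u)^T\nabla u\simeq D+\sum_{n=1}^{\bar d}u^nH^n.$$
\end{theorem}

\noindent In the application, $D$ is the rescaled defect of a smooth approximate
solution, and $H^n$ are the rescaled Hessians of its components. A linear term of
this kind also appears in the stage of \cite{IL3}.

\medskip

\noindent Theorem \ref{th_fix} rests on three facts. First, modulo symmetric
gradients, $u\mapsto(\nabla u)^T\nabla u$ is a bounded quadratic map from
$\mathcal{C}^{1,\alpha}$ to $\Z^{2\alpha}$. Second, its linearization at the
Weierstrass function:
$$\sum_{p\geq 0}2^{-(1+\alpha)p}\cos\big(2^p\langle x,\eta\rangle\big)$$
produces any field $f\eta\otimes\eta$ with $f\in\Z^{2\alpha}$, up to an arbitrarily
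small relative error. For this, one modulates each cosine by a dyadic block of $f$
of much lower frequency. Being a function of one variable, the Weierstrass function
makes no quadratic contribution of its own. It can therefore be multiplied by a
large constant, which makes the required perturbation small. In this way,
$\bar d-1$ components handle all matrices with vanishing first row. Third, if the
direction of the cosines cycles through $e_1,e_1+e_2,\ldots,e_1+e_d$, then the same
ansatz produces any first row exactly. The contraction principle completes the proof.

\subsection{Organization of the paper and notation}
Section \ref{sec_prep} contains the standard tools and the bilinear estimate.
Theorem \ref{th_fix} is proved in Section \ref{sec_fix}, and Theorem \ref{th_final}
in Section \ref{sec_final}. Section \ref{sec_sharp}, which is not needed for these
proofs, shows that (\ref{range}) is optimal.

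\medskip

\noindent For $a,b\in\R^d$ we put $a\odot b=\sym(a\otimes b)$. The closed ball of
radius $\lambda$ about the origin is $B_\lambda$. We write $\|\cdot\|_0$ for the
supremum norm on $\R^d$. For an integer $r\geq 0$ and $\beta\in[0,1]$, the norm
$\|f\|_{r,\beta}$ is the sum of the supremum norms of the derivatives up to order
$r$ and, if $\beta>0$, the H\"older seminorm of those of order $r$. As in
\cite{CHIL}, functions of a given class on $\bar\omega$ are restrictions of
functions of that class on $\R^d$. For a sequence $\{f_p\}_{p\geq0}$, the partial
sums are denoted by $f_{\leq p}$ and $f_{<p}$. The exponent $\alpha\in(0,1)$ is
fixed, and constants $C$ depend only on $d$ and $\alpha$ unless stated otherwise.

\section{The preparatory statements}\label{sec_prep}

The {\em spectrum} $\spec f$ of a bounded function on $\R^d$ is the support of its
Fourier transform. For compact spectra one has
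$\spec(fg)\subset\spec f+\spec g$. Fix an even, smooth function $\varphi$,
supported in $B_1$ and equal to $1$ on $B_{1/2}$. Let $S_p$ be the Fourier
multiplier with symbol $\varphi(2^{-p}\zeta)$ if $p\geq0$, let $S_p=0$ if $p<0$,
and let $\Delta_p=S_p-S_{p-1}$. For $s>0$, the Banach space $\Z^s$ consists of the
bounded continuous functions with:
$$|f|_s\doteq\sup_{p\geq0}2^{sp}\|\Delta_pf\|_0<\infty.$$
Each such $f$ is the uniform sum of the series $\sum_p\Delta_pf$, and
$\spec\Delta_pf\subset B_{2^p}$. We use the classical relations, with equivalent
norms and continuous inclusions (see \cite[Chapter 2]{BCD} and \cite{Triebel}):
\begin{equation}\label{embed}
\Z^\alpha=\mathcal{C}^{0,\alpha},\qquad \Z^{1+\alpha}=\mathcal{C}^{1,\alpha},\qquad
\mathcal{C}^{r,\beta}\subset\Z^s\quad\mbox{for }\;0<s\leq r+\beta.
\end{equation}

\begin{lemma}\label{lem_LP}
All functions below are bounded on $\R^d$.
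\begin{itemize}
\item[(i)] If $\spec f\subset B_\lambda$, then $f$ is smooth,
$\|\nabla f\|_0\leq C\lambda\|f\|_0$ and $\|\nabla^2f\|_0\leq C\lambda^2\|f\|_0$.
\item[(ii)] Let $s>0$. If $\spec f_p\subset B_{2^{p+3}}$ and
$\|f_p\|_0\leq b\,2^{-sp}$ for all $p\geq0$, then $|\sum_pf_p|_s\leq Cb$, with $C$
depending on $d$ and $s$.
\item[(iii)] On the space of functions with spectrum in:
$$K_p\doteq\big\{\zeta\in B_{2^{p+3}};\;|\zeta_1|\geq2^{p-3}\big\},$$
the operator $\partial_1$ has a linear inverse, and
$\|\partial_1^{-1}f\|_0\leq C2^{-p}\|f\|_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is Bernstein's inequality \cite[Lemma 2.1]{BCD}. In (ii), we have
$\Delta_qf_p=0$ for $q>p+5$, so that
$\|\Delta_q\sum_pf_p\|_0\leq Cb\sum_{p\geq q-5}2^{-sp}$. For (iii), take an even
$\psi\in\mathcal{C}_c^\infty(\{\zeta_1\neq0\},\R)$ that equals $1$ near $K_0$. The
inverse is the multiplier with symbol $\psi(2^{-p}\zeta)/(i\zeta_1)$. Its kernel is
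real and, by scaling, has $L^1$ norm $C2^{-p}$.
\end{proof}

\noindent The next lemma allows us to forget about $w$ until the very end.

\begin{lemma}\label{lem_Korn}
Let $B\subset\R^d$ be an open ball, and let
$E\in\mathcal{C}^{0,\alpha}(\R^d,\R^{d\times d}_\sym)$ satisfy $E\simeq0$. Then
$E=\sym\nabla z$ in $B$, for some $z\in\mathcal{C}^{1,\alpha}_{loc}(B,\R^d)$ with
$\sup_B|z|\leq C\|E\|_0$. Here $C$ depends only on $B$.
\end{lemma}
\begin{proof}
Let $\sym\nabla w_j\to E$ uniformly on $B$. After subtracting affine maps with
skew-symmetric gradients, we may assume that $w_j$ and the skew part of
$\nabla w_j$ have zero mean on $B$. For fields normalized in this way, Korn's
inequality (see \cite{AD}) states that:
$$\|w\|_{W^{1,2d}(B)}\leq C\|\sym\nabla w\|_{L^{2d}(B)}.$$
Hence $w_j$ converge in $W^{1,2d}(B)$ to some $z$ with $\sym\nabla z=E$, and
Morrey's embedding gives the bound on $|z|$. Finally, we have
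$\Delta z=\mathrm{div}\big(2E-(\mathrm{tr}\,E)\Id_d\big)$. A weak solution of
Poisson's equation whose right hand side is the divergence of a
$\mathcal{C}^{0,\alpha}$ field is locally $\mathcal{C}^{1,\alpha}$, by
\cite[Section 8.11]{GT}.
\end{proof}

\noindent For smooth scalar functions $f,g$ we have
$\sym\nabla(f\nabla g)=\nabla f\odot\nabla g+f\nabla^2g$. By symmetry:
\begin{equation}\label{swap}
\nabla f\odot\nabla g\;\simeq\;-f\nabla^2g\;\simeq\;-g\nabla^2f.
\end{equation}
We may thus always put both derivatives on the factor of lower frequency. This
doubles the H\"older exponent of $\nabla f\odot\nabla g$, as we now show. Denote:
$$X\doteq\Z^{1+\alpha}(\R^d,\R),\qquad Y\doteq\Z^{2\alpha}(\R^d,\R^{d\times d}_\sym).$$

\begin{lemma}\label{lem_bil}
Let $f=\sum_pf_p$ and $g=\sum_pg_p$, where $f_p$, $g_p$ have spectra in
$B_{2^{p+2}}$, and where $\|f_p\|_0\leq b\,2^{-(1+\alpha)p}$ and
$\|g_p\|_0\leq b'2^{-(1+\alpha)p}$. Then:
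\begin{equation}\label{para}
\nabla f\odot\nabla g\simeq-\sum_{p\geq0}\big(f_p\nabla^2g_{\leq p}+g_p\nabla^2f_{<p}\big),
\end{equation}
and the $p$-th term has spectrum in $B_{2^{p+3}}$ and supremum norm at most
$Cbb'2^{-2\alpha p}$. Consequently, there is a map $\mathcal{Q}:X\to Y$ with
$\mathcal{Q}(0)=0$, such that for all $f,g\in X$:
\begin{equation}\label{Q}
\frac{1}{2}\nabla f\otimes\nabla f\simeq\mathcal{Q}(f),\qquad
|\mathcal{Q}(f)-\mathcal{Q}(g)|_{2\alpha}\leq
C\big(|f|_{1+\alpha}+|g|_{1+\alpha}\big)|f-g|_{1+\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\alpha<1$, Lemma \ref{lem_LP}(i) gives
$\|\nabla^2g_{\leq p}\|_0\leq Cb'\sum_{q\leq p}2^{(1-\alpha)q}\leq Cb'2^{(1-\alpha)p}$,
and likewise for $f$. This proves the bound on the $p$-th term. By (\ref{swap}),
the sum over $p\leq N$ in (\ref{para}), with its sign, is equivalent to
$\nabla f_{\leq N}\odot\nabla g_{\leq N}$. Both fields converge uniformly as
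$N\to\infty$, whence (\ref{para}). For $f_p=\Delta_pf$ and $g_p=\Delta_pg$, the
right hand side of (\ref{para}) defines a bilinear map
$\mathcal{B}:X\times X\to Y$, bounded by Lemma \ref{lem_LP}(ii). We set
$\mathcal{Q}(f)=\frac{1}{2}\mathcal{B}(f,f)$.
\end{proof}

\section{The fixed point construction and a proof of Theorem \ref{th_fix}}\label{sec_fix}

Both lemmas of this section use one ansatz. Given directions $\xi_p\in B_2$ and
real amplitudes $a_p$, $p\geq0$, that satisfy:
\begin{equation}\label{ampl}
\spec a_p\subset B_{2^{p-2}},\qquad\|a_p\|_0\leq b\,2^{-2\alpha p},
\end{equation}
we put $t_p=2^p\langle x,\xi_p\rangle$ and define:
\begin{equation}\label{ansatz}
\begin{aligned}
& W\doteq\sum_{p\geq0}W_p, && W_p\doteq2^{-(1+\alpha)p}\cos t_p,\\
& h\doteq\sum_{p\geq0}h_p, && h_p\doteq2^{1-(1-\alpha)p}\,a_p\cos t_p.
\end{aligned}
\end{equation}
The spectra of $W_p$ and $h_p$ lie in $B_{2^{p+2}}$, and
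$\|h_p\|_0\leq2b\,2^{-(1+\alpha)p}$. By Lemma \ref{lem_LP}(ii) we get $W\in X$ and
$|h|_{1+\alpha}\leq Cb$, and both series converge in $\mathcal{C}^1$. The product
formula for cosines reads:
\begin{equation}\label{prod}
-h_p\nabla^2W_q=2^{(1-\alpha)(q-p)}a_p\big(\cos(t_p-t_q)+\cos(t_p+t_q)\big)\,\xi_q\otimes\xi_q.
\end{equation}
For $q=p$, the first cosine contributes $a_p\xi_p\otimes\xi_p$. These are the terms
that we want, and all others oscillate. We begin with the case of a single direction.

\begin{lemma}\label{lem_one}
Let $\eta\in B_2\setminus\{0\}$ and $\tau>0$. There are a function $V\in X$ and
linear operators $R:\Z^{2\alpha}\to X$, $T:\Z^{2\alpha}\to Y$, both of norm at most
$\tau$, such that for all scalar $f\in\Z^{2\alpha}$:
$$\nabla V\otimes\nabla V\simeq0,\qquad
\nabla V\odot\nabla(Rf)\simeq f\eta\otimes\eta+Tf.$$
\end{lemma}
\begin{proof}
Let $t=\langle x,\eta\rangle$ and fix an integer $m\geq2$. In (\ref{ansatz}) we take:
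$$\xi_p=\eta,\qquad a_p=\Delta_{p-m}f.$$
Then $\sum_pa_p=f$, and (\ref{ampl}) holds with $b=4^{\alpha m}|f|_{2\alpha}$. By
Lemma \ref{lem_LP}(i), also:
\begin{equation}\label{hess}
\|\nabla^2a_p\|_0\leq C4^{(1-\alpha)(p-m)}|f|_{2\alpha}.
\end{equation}
Since $W=\Gamma(t)$ for some $\Gamma\in\mathcal{C}^1(\R)$, the field
$\nabla W\otimes\nabla W$ is the symmetric gradient of $\eta\int_0^t(\Gamma')^2$.

By (\ref{swap}), $\nabla h_p\odot\nabla W_q$ is equivalent to the right hand side
of (\ref{prod}). The cosines there are $\cos(\nu t)$ with $\nu=2^p\pm2^q$. The value
$\nu=0$ gives the terms $a_p\eta\otimes\eta$. In all other cases
$2^{l-1}\leq|\nu|\leq2^{l+1}$, where $l=\max\{p,q\}$, and we use (\ref{swap}) once more:
$$a_p\cos(\nu t)\,\eta\otimes\eta=-\frac{a_p}{\nu^2}\nabla^2\cos(\nu t)
\simeq-\frac{\cos(\nu t)}{\nu^2}\nabla^2a_p.$$
Summing over $p,q\leq N$, we arrive at:
$$\nabla h_{\leq N}\odot\nabla W_{\leq N}\simeq a_{\leq N}\,\eta\otimes\eta+\sum_{l\leq N}F_l,$$
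where:
$$F_l\doteq-\sum_{\max\{p,q\}=l}\;\;\sum_{\nu=2^p\pm2^q,\;\nu\neq0}
2^{(1-\alpha)(q-p)}\,\frac{\cos(\nu t)}{\nu^2}\nabla^2a_p.$$
The spectrum of $F_l$ lies in $B_{2^{l+3}}$. In view of (\ref{hess}) and $\alpha<1$:
$$\|F_l\|_0\leq C4^{-(1-\alpha)m}|f|_{2\alpha}\,4^{-l}\sum_{p,q\leq l}2^{(1-\alpha)(p+q)}
\leq C4^{-(1-\alpha)m}|f|_{2\alpha}\,2^{-2\alpha l}.$$
We let $N\to\infty$ and set:
$$V\doteq4^mW,\qquad Rf\doteq4^{-m}h,\qquad Tf\doteq\sum_{l\geq0}F_l.$$
The two asserted relations hold. By Lemma \ref{lem_LP}(ii), the norms of $R$ and
$T$ are at most $C4^{-(1-\alpha)m}$, which is below $\tau$ for large $m$.
\end{proof}

\noindent Let $Y_0\subset Y$ be the closed subspace of fields whose first row, and
hence first column, vanishes. The second lemma solves the linearized problem
exactly, modulo $Y_0$.

\begin{lemma}\label{lem_row}
There are $U\in X$, $G\in Y_0$ and bounded linear operators $R_1:Y\to X$,
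$P:Y\to Y_0$, such that for all $E\in Y$:
$$\frac{1}{2}\nabla U\otimes\nabla U\simeq G,\qquad
\nabla U\odot\nabla(R_1E)\simeq E-PE.$$
\end{lemma}
\begin{proof}
Let $\{\xi_p\}_{p\geq0}$ be the $d$-periodic sequence that begins with
$e_1,e_1+e_2,\ldots,e_1+e_d$. We define $U\doteq W$ by (\ref{ansatz}).

\smallskip

{\bf 1. (Removing the first row of the oscillatory terms)}
We claim that for any amplitudes as in (\ref{ampl}) there is $F\in Y_0$, depending
linearly on them, with:
\begin{equation}\label{claim}
\nabla U\odot\nabla h\simeq\sum_{p\geq0}a_p\xi_p\otimes\xi_p+F,\qquad|F|_{2\alpha}\leq Cb.
\end{equation}
By (\ref{para}), and by (\ref{prod}) at $q=p$, the equivalence holds with
$\sum_pF_p$ in place of $F$, where:
$$F_p\doteq a_p\cos(2t_p)\,\xi_p\otimes\xi_p-h_p\nabla^2W_{<p}-W_p\nabla^2h_{<p}.$$
Lemma \ref{lem_bil} and (\ref{ampl}) give $\|F_p\|_0\leq Cb\,2^{-2\alpha p}$ and
$\spec F_p\subset B_{2^{p+3}}$. The first coordinate of every $\xi_p$ is $1$.
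Therefore $|\zeta_1|\geq\frac{3}{4}2^p$ on the spectra of $h_p$, $W_p$ and
$a_p\cos(2t_p)$, whereas $|\zeta_1|\leq\frac{5}{8}2^p$ on the spectra of $h_{<p}$
and $W_{<p}$. It follows that $\spec F_p\subset K_p$. Using Lemma
\ref{lem_LP}(iii), we define the vector field $z_p$ by:
$$z_p^1\doteq\partial_1^{-1}(F_p)_{11},\qquad
z_p^j\doteq\partial_1^{-1}\big(2(F_p)_{1j}-\partial_jz_p^1\big)\quad\mbox{for }\;j=2\ldots d.$$
Then $F_p-\sym\nabla z_p$ has vanishing first row and spectrum in $K_p$. Moreover
$\|\nabla z_p\|_0\leq C\|F_p\|_0$, by Lemma \ref{lem_LP}(i) and (iii). Lemma
\ref{lem_LP}(ii) now yields (\ref{claim}) with $F\doteq\sum_p(F_p-\sym\nabla z_p)$.

\smallskip

{\bf 2. (Two choices of amplitudes)}
For the constants $a_p=2^{-2\alpha p-1}$ we have $h=U$, and the sum in
(\ref{claim}) is a constant matrix. This gives the first assertion, with $G=F/2$.

Now let $E\in Y$. The first rows of the matrices $\xi_j\otimes\xi_j$,
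$j=0\ldots d-1$, are the vectors $\xi_j$, which form a basis of $\R^d$. Hence:
$$E=\sum_{j=0}^{d-1}c_j\,\xi_j\otimes\xi_j+E',\qquad E'\in Y_0,$$
where $c_j$ and $E'$ are obtained from $E$ by fixed linear maps on matrices. Extend
$c_j$ periodically to all indices, and put:
$$a_p=(S_{p-2}-S_{p-2-d})\,c_p.$$
This is a sum of $d$ consecutive dyadic blocks of $c_p$, so (\ref{ampl}) holds with
$b=C|E|_{2\alpha}$. The sum of $a_p$ over $p\equiv j \pmod d$ telescopes to $c_j$.
Thus the sum in (\ref{claim}) equals $E-E'$, and we may take $R_1E\doteq h$ and
$PE\doteq E'-F$.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{th_fix}.}

{\bf 1. (The unknown)}
List the $d(d-1)/2$ vectors $e_i+e_j$, where $2\leq i\leq j\leq d$, as
$\eta_2,\ldots,\eta_{\bar d}$. The matrices $\eta_n\otimes\eta_n$ form a basis of
the symmetric matrices with vanishing first row. Let $U,G,R_1,P$ be as in Lemma
\ref{lem_row}. For $\tau\in(0,1)$ to be chosen below, let $V_n,R_n,T_n$ be given
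by Lemma \ref{lem_one} with $\eta=\eta_n$.

Our unknown is a field $E\in Y$. It determines scalar functions
$f_n\in\Z^{2\alpha}$ through:
\begin{equation}\label{fn}
PE-G=\sum_{n=2}^{\bar d}f_n\,\eta_n\otimes\eta_n.
\end{equation}
The maps $E\mapsto f_n$ are affine, continuous and independent of $\tau$. We define $u=u(E)$ by:
$$u^1\doteq U+R_1E,\qquad u^n\doteq V_n+R_nf_n\quad\mbox{for }\;n=2\ldots\bar d.$$
Expanding the squares and using Lemmas \ref{lem_row}, \ref{lem_one} and
\ref{lem_bil}, we find:
\begin{align*}
&\frac{1}{2}\nabla u^1\otimes\nabla u^1\simeq G+E-PE+\mathcal{Q}(R_1E),\\
&\frac{1}{2}\nabla u^n\otimes\nabla u^n\simeq f_n\,\eta_n\otimes\eta_n+T_nf_n+\mathcal{Q}(R_nf_n)
\quad\mbox{for }\;n=2\ldots\bar d.
\end{align*}
By (\ref{fn}), these relations add up to:
$$\frac{1}{2}(\nabla u)^T\nabla u\simeq E+\mathcal{N}(E),\qquad
\mathcal{N}(E)\doteq\mathcal{Q}(R_1E)+\sum_{n=2}^{\bar d}\big(T_nf_n+\mathcal{Q}(R_nf_n)\big).$$
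It is therefore enough to find a fixed point of the map:
$$\Phi:Y\to Y,\qquad\Phi(E)\doteq D+\sum_{n=1}^{\bar d}u^nH^n-\mathcal{N}(E).$$

\smallskip

{\bf 2. (The contraction)}
As $2\alpha<1+\alpha$, we have
$|u^nH^n|_{2\alpha}\leq C|u^n|_{1+\alpha}\|H^n\|_{1,\alpha}$ by (\ref{embed}). Let
$\rho\leq1$ and $|E|_{2\alpha},|\bar E|_{2\alpha}\leq\rho$. From (\ref{Q}) and the
bounds $\|R_n\|,\|T_n\|\leq\tau$ for $n\geq2$, we obtain:
\begin{align*}
&|\Phi(E)|_{2\alpha}\leq C_*(\rho^2+\tau)+C_\tau\kappa,\\
&|\Phi(E)-\Phi(\bar E)|_{2\alpha}\leq C_*(\rho+\tau+\kappa)\,|E-\bar E|_{2\alpha}.
\end{align*}
Here $C_*\geq1$ depends only on $d$ and $\alpha$. The constant $C_\tau$ depends also
on $\tau$, through the norms of the functions $V_n$. Choose, in this order:
$$\rho=\frac{1}{4C_*},\qquad\tau=\rho^2,\qquad
\kappa=\min\Big\{\rho,\frac{\rho}{2C_\tau}\Big\}.$$
Then $\Phi$ maps the closed ball of radius $\rho$ in $Y$ into itself, with Lipschitz
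constant at most $3/4$. Banach's theorem provides a fixed point $E$. The norm of
$u(E)$ in $\mathcal{C}^{1,\alpha}$ is bounded in terms of $d$ and $\alpha$, because
$\rho$ and $\tau$ depend on nothing else. \qed

\section{The initial corrugations and a proof of Theorem \ref{th_final}}\label{sec_final}

The subsolution condition is used only in step 1 below, which is a single pass of
the classical construction of Nash and Kuiper, in the form given in
\cite{LP, lew_conv}. We denote the {\em defect} of a pair $(v,w)$ by:
$$\mathcal{D}(v,w)\doteq A-\frac{1}{2}(\nabla v)^T\nabla v-\sym\nabla w.$$
Fix an open ball $B\supset\bar\omega$. In this section $C$ may depend on
$d,k,\alpha,r,\beta$ and $B$, but not on the parameters $\delta,\lambda>0$.

\medskip

\noindent{\bf Proof of Theorem \ref{th_final}.}

{\bf 1. (Making the defect uniformly small)}
The condition $\mathcal{D}(v,w)>0$ on the compact set $\bar\omega$ is stable under
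small $\mathcal{C}^1$ perturbations. We may thus assume that $v$ and $w$ are smooth
and compactly supported in $\R^d$. Given $\delta>0$, we construct smooth, compactly
supported $v_0$, $w_0$ with:
\begin{equation}\label{init}
\|v_0-v\|_0+\|w_0-w\|_0\leq\frac{\epsilon}{2},\qquad
|\mathcal{D}(v_0,w_0)|<\delta\quad\mbox{ in }\;\bar\omega.
\end{equation}
Take finitely many $\chi_i\in\mathcal{C}_c^\infty(\R^d)$ with small supports and with
$\sum_i\chi_i^2=1$ on $\bar\omega$, and take points
$x_i\in\bar\omega\cap\mathrm{supp}\,\chi_i$. By uniform continuity we may arrange
that $\sum_i\chi_i^2\,\mathcal{D}(v,w)(x_i)$ is within $\delta/2$ of
$\mathcal{D}(v,w)$ on $\bar\omega$. Each matrix $\mathcal{D}(v,w)(x_i)$ is positive
definite. Diagonalizing it, we write the above sum as a finite sum of terms
$a^2\eta\otimes\eta$, with $a\in\mathcal{C}_c^\infty(\R^d)$ and $\eta\in\R^d$.

For one such term, put $t=\langle x,\eta\rangle$ and:
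$$v'=v+\frac{2a}{\mu}\sin(\mu t)e_1,\qquad
w'=w-\frac{2a}{\mu}\sin(\mu t)\nabla v^1-\frac{a^2}{2\mu}\sin(2\mu t)\eta.$$
As $\mu\to\infty$, the differences $v'-v$ and $w'-w$ tend to $0$ uniformly. Since
$2\cos^2(\mu t)-\cos(2\mu t)=1$, differentiation shows that, also uniformly:
$$\mathcal{D}(v',w')=\mathcal{D}(v,w)-a^2\eta\otimes\eta+O(1/\mu).$$
We treat the terms one after another, each time starting from the pair just
obtained and taking $\mu$ large enough. This gives (\ref{init}).

\smallskip

{\bf 2. (Rescaling)}
Let $\chi\in\mathcal{C}_c^\infty(\R^d,[0,1])$ equal $1$ on $\bar\omega$ and be
supported in the open set where $|\mathcal{D}(v_0,w_0)|<\delta$. Then
$D\doteq\chi\,\mathcal{D}(v_0,w_0)$ belongs to $\mathcal{C}^{r,\beta}(\R^d)$, and
$\|D\|_0\leq\delta$. For $\theta>0$ and $n=1\ldots\bar d$, define:
$$D_\lambda(y)\doteq\frac{1}{\theta^2}D\Big(\frac{y}{\lambda}\Big),\qquad
H^n_\lambda(y)\doteq\frac{1}{\theta\lambda}(\nabla^2v_0^n)\Big(\frac{y}{\lambda}\Big).$$
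As $\lambda\to\infty$, we have $\|H_\lambda^n\|_{1,\alpha}\to0$ and
$\|D_\lambda\|_{r,\beta}\to\|D\|_0/\theta^2$. Since $2\alpha\leq r+\beta$,
(\ref{embed}) gives $|D_\lambda|_{2\alpha}\leq C_1\|D_\lambda\|_{r,\beta}$, with $C_1$
depending only on $d,\alpha,r,\beta$. We fix $\theta^2=2C_1\delta/\kappa$. For all
large $\lambda$, Theorem \ref{th_fix} then applies to $D_\lambda$, $H^n_\lambda$ and
yields a map $u_\lambda$. Put:
$$u(x)\doteq\frac{\theta}{\lambda}u_\lambda(\lambda x),$$
and complete $u$ by zero components if $k>\bar d$. Then
$u\in\mathcal{C}^{1,\alpha}(\R^d,\R^k)$ satisfies:
\begin{equation}\label{ubounds}
\lambda\|u\|_0+\|\nabla u\|_0\leq C\delta^{1/2},\qquad
E\doteq D+\sum_{n=1}^ku^n\nabla^2v_0^n-\frac{1}{2}(\nabla u)^T\nabla u\simeq0.
\end{equation}

\smallskip

{\bf 3. (End of proof)}
The field $E$ is of class $\mathcal{C}^{0,\alpha}$, and
$\|E\|_0\leq C\delta+C\delta^{1/2}\|\nabla^2v_0\|_0/\lambda$. Let $z$ be given by
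Lemma \ref{lem_Korn}, and set:
$$\tilde v\doteq v_0+u,\qquad\tilde w\doteq w_0-\sum_{n=1}^ku^n\nabla v_0^n+z.$$
Both fields are of class $\mathcal{C}^{1,\alpha}$ in a neighbourhood of $\bar\omega$.
On $\bar\omega$ we compute:
$$\mathcal{D}(\tilde v,\tilde w)=D-\frac{1}{2}(\nabla u)^T\nabla u
+\sum_{n=1}^ku^n\nabla^2v_0^n-\sym\nabla z=0.$$
By (\ref{ubounds}) and Lemma \ref{lem_Korn}, on $\bar\omega$ we also have:
$$|\tilde v-v_0|+|\tilde w-w_0|\leq C\delta+\frac{C\delta^{1/2}}{\lambda}
\big(1+\|\nabla v_0\|_0+\|\nabla^2v_0\|_0\big).$$
We first choose $\delta$ so that $C\delta\leq\epsilon/4$, which fixes $v_0$. We then
choose $\lambda$ so large that the last term is at most $\epsilon/4$. Together with
(\ref{init}), this proves the theorem. \qed

\section{Optimality of the exponent}\label{sec_sharp}

Lemma \ref{lem_bil} also gives a necessary condition for solving (\ref{VK}). It
shows that the second restriction in (\ref{range}) cannot be relaxed.

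\begin{proposition}\label{prop_sharp}
Let $d\geq2$, $k\geq1$ and $r+\beta<2\alpha<2$. There is
$A\in\mathcal{C}^{r,\beta}(\R^d,\R^{d\times d}_\sym)$ such that on no ball $B$ does
(\ref{VK}) have a solution $v\in\mathcal{C}^{1,\alpha}(\bar B,\R^k)$,
$w\in\mathcal{C}^1(\bar B,\R^d)$.
\end{proposition}
\begin{proof}
Fix $s\in(r+\beta,2\alpha)$ and let $A=f(x_2)\,e_1\otimes e_1$, where
$f(t)=\sum_{q\geq0}2^{-sq}\cos(2^qt)$. This field is of class $\mathcal{C}^{r,\beta}$.
Suppose that $(v,w)$ is a solution on $B$. Extend $v$ to a map in
$\mathcal{C}^{1,\alpha}(\R^d,\R^k)$, and put $E=\sum_n\mathcal{Q}(v^n)\in Y$. The operator:
$$LF\doteq\partial_{22}F_{11}-2\partial_{12}F_{12}+\partial_{11}F_{22}$$
annihilates, in the sense of distributions, all symmetric gradients and hence all
fields equivalent to $0$. Therefore $f''(x_2)=LE$ in $B$.

Test this identity with $\psi(x)\cos(2^px_2)$, where $\psi\in\mathcal{C}_c^\infty(B)$
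has integral $1$. Since $\hat\psi$ decays rapidly, the left hand side gives
$-\frac{1}{2}2^{(2-s)p}+O(1)$ as $p\to\infty$. On the right, write
$E=\sum_q\Delta_qE$. For $q\leq p$ use
$\|L\Delta_qE\|_0\leq C2^{(2-2\alpha)q}|E|_{2\alpha}$, and for $q>p$ move both
derivatives to the test function. The total is $O(2^{(2-2\alpha)p})$, which
contradicts $s<2\alpha$.
\end{proof}

\end{document}
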